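\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\embolden}[1]{\textbf{#1}}

\begin{document}

\title{Nearly Optimal Gaussian Simulations Are Nearly Low Dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X,Y\in\R^{n}$ be standard Gaussian vectors with correlation $0<|\rho|<1$. Two players see $X$ and $Y$ respectively, and each announces one of $m$ labels. Heilman and Tarter showed that strategies with an extremal joint law use a bounded number of linear functions of the samples. We prove that this structure is stable, with constants that do not depend on $n$.

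If two strategies come within $\delta$ of maximizing a smooth function of their joint law, and the gradient of that function distinguishes the labels, then both are $O(\delta^{c})$-close to functions of the same $m^{2}-1$ linear forms.

For noise stability with $\rho>0$ we obtain the optimal exponent. A partition into $m$ sets of prescribed positive measures whose noise stability is within $\delta$ of the maximum is $O(\sqrt{\delta})$-close to an $(m-1)$-dimensional partition. Dimension-free stability estimates for noise stability were previously known for $m=2$, where the maximizers are half spaces.

Consequently, a low influence voting method with $m$ outcomes that is nearly the most noise stable is close to a function of $m-1$ weighted tallies.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose player A observes a standard Gaussian vector $X\in\R^{n}$, and player B observes a $\rho$-correlated copy $Y$. They cannot communicate, and each must announce a label in $\{1,\ldots,m\}$. The noninteractive simulation problem asks which joint laws of the labels can occur. Its best known special case asks how often the players can agree when the label frequencies are prescribed. For equal frequencies, this is the subject of the Standard Simplex Conjecture and of its discrete counterpart, the Plurality is Stablest Conjecture \cite{kkmo,im}.

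For $m=2$, the extremal strategies are half spaces \cite{borell}, and nearly extremal strategies are close to half spaces in every dimension \cite{mn,eldan}. For $m\geq3$, extremal strategies are mostly unknown. The main structural fact, due to Heilman and Tarter \cite{ht21,ht22}, is that they depend on boundedly many directions of $\R^{n}$.

That fact concerns exact optimizers only. A strategy that comes from a discrete source through a central limit theorem is at best approximately optimal, and its dimension grows as the approximation improves. To say what such a strategy looks like, one needs a stability estimate that is uniform in $n$. We prove such estimates for every $m$, without identifying the optimizers. We do not settle the Standard Simplex Conjecture itself.

\subsection{More Detailed Introduction}

All functions are assumed measurable. Let $\gamma$ be the standard Gaussian measure on $\R^{n}$. For functions with values in $\R$ or $\R^{m}$, write
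$$\E f=\int f\,d\gamma,\qquad \langle f,g\rangle=\int f\cdot g\,d\gamma,\qquad \|f\|_{1}=\int\sum_{i}|f_{i}|\,d\gamma,\qquad \|f\|_{2}^{2}=\langle f,f\rangle.$$
The \textbf{Ornstein-Uhlenbeck operator} is $T_{\rho}f(x)=\int f(\rho x+\sqrt{1-\rho^{2}}\,y)\,d\gamma(y)$. Replacing $Y$ by $-Y$ changes the sign of $\rho$ in the two player problem, so we fix $0<\rho<1$ throughout. We also fix $m\geq2$.

Let $\Delta_{m}$ be the convex hull of the standard basis $e_{1},\ldots,e_{m}$ of $\R^{m}$. A \textbf{strategy} is a function $f\colon\R^{n}\to\Delta_{m}$. It is a \textbf{partition} if its values lie in $\{e_{1},\ldots,e_{m}\}$. Two strategies produce the joint law
$$C_{\rho}(f,g)=\big(\langle f_{i},T_{\rho}g_{j}\rangle\big)_{1\leq i,j\leq m}.$$
For a subspace $E\subseteq\R^{n}$, let $P_{E}f$ be the conditional expectation of $f$ given the orthogonal projection onto $E$. We say $f$ \textbf{depends only on} $E$ if $f=P_{E}f$.

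\begin{prob}[\embolden{Optimization over Simulatable Laws}]\label{prob1}
Let $\Gamma\colon\R^{m\times m}\to\R$ be twice continuously differentiable. Maximize $\Gamma(C_{\rho}(f,g))$ over all $n$ and all strategies $f,g$ on $\R^{n}$.
\end{prob}

The quadratic problem used in \cite{ht22} to study the boundary of the set of simulatable laws is the case $\Gamma(Q)=-\sum_{i,j}d_{ij}(Q_{ij}-z_{ij})^{2}$.

The \textbf{noise stability} of $f$ is $S(f)=\langle f,T_{\rho}f\rangle$.

\begin{prob}[\embolden{Noise Stability of Partitions}]\label{prob2}
Let $a\in\Delta_{m}$. Maximize $S(f)$ over all $n$ and all strategies $f$ on $\R^{n}$ with $\E f=a$. Denote the supremum by $V=V_{\rho}(a)$.
\end{prob}

\subsection{Previous Related Work}

De, Mossel and Neeman \cite{dmn17,dmn18} and Ghazi, Kamath and Raghavendra \cite{gkr} showed that the values of these problems can be approximated in explicitly bounded dimension. Wang \cite{wang} recently gave polynomial sample bounds for finite sources. These results construct a new strategy with nearly the same joint law. They do not say that the original strategy is close to a low dimensional one.

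Heilman and Tarter showed that maximizers of Problem \ref{prob2} are $(m-1)$-dimensional \cite{ht21}, and that extremal pairs of partitions are $(m^{2}-1)$-dimensional \cite{ht22}. They compute the second variation along translations, as was done for Gaussian surface area in \cite{mr,bbj,milman}. This computation uses the first variation equation and the regularity of the interfaces. A nearly optimal partition has neither property.

Stability in Borell's inequality, the case $m=2$, was proved by Mossel and Neeman \cite{mn} and sharpened by Eldan \cite{eldan}. Heilman \cite{h21} gave a variational approach, and Jones \cite{jones} gave a proof based on a regularity lemma for Gaussian polynomials. For $m\geq3$ and unequal measures, simplicial partitions are not optimal \cite{hmn}, so there is no explicit candidate to compare with. For $m=3$ and equal measures, Heilman \cite{h26} proved that they are optimal when $\rho\leq2/5$. We know of no earlier dimension-free stability estimate for either problem when $m\geq3$.

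\subsection{Outline of the Proof of the Structure Theorems}

Write a point of $\R^{n}$ as $(x,y)\in E\times E^{\perp}$. Give both players the same Gaussian vector $w$, and let them use
\begin{equation}\label{fw}
f_{w}(x,y)=f(x,\sqrt{1-s}\,y+\sqrt{s}\,w),\qquad w\in E^{\perp}.
\end{equation}
On average over $w$, this raises the correlation of the $y$ variables from $\rho$ to $\rho+s(1-\rho)$. For each fixed $w$, it is a legitimate strategy. We choose $E$ so that the constrained quantities have no term linear in $w$. Their variance is then of order $s^{2}$, while the gain from the higher correlation is of order $s$. So a nearly optimal strategy gains almost nothing from $y$.

This is a finite version of the translation argument of \cite{ht21,ht22}. Conditioning on a noisy copy of the input is also the basis of Eldan's method \cite{eldan}. Two further ingredients are needed.

In Problem \ref{prob2}, the measures of the sets must be restored, and $V$ is not known to be differentiable in $a$. We show that the Lagrange multiplier is a Lipschitz function of the strategy near an optimizer, up to an error controlled by the deficit (Lemma \ref{multlem}). The proof switches between two competitors according to a rare event in one extra Gaussian variable.

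In Problem \ref{prob1}, the objective is not a positive definite form, so a small gain does not directly imply a small dependence on $y$. We show that if one player randomizes at little cost, then the two players can coordinate that randomization and improve their payoff (Lemma \ref{mixlem}).

\subsection{Our Contribution}

For $d\in\R^{m}$, let $\osc(d)=\max_{i}d_{i}-\min_{i}d_{i}$. Norms of matrices and tensors are Hilbert-Schmidt norms.

\begin{theorem}[\embolden{Robust Structure Theorem for Simulation}]\label{thm1}
Let $K,\alpha,\delta>0$. Assume the gradient and Hessian of $\Gamma$ have norm at most $K$ at all probability matrices. Let $f,g\colon\R^{n}\to\Delta_{m}$ come within $\delta$ of the supremum in Problem \ref{prob1}, and let $\Lambda=\nabla\Gamma(C_{\rho}(f,g))$. Assume that
\begin{itemize}
\item every entry of $\E f$ and $\E g$ is at least $\alpha$, and
\item $\osc(d)\geq\alpha$ whenever $d$ is the difference of two distinct rows, or two distinct columns, of $\Lambda$.
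\end{itemize}
Then there is a subspace $E$ of dimension at most $m^{2}-1$ such that
$$\|f-P_{E}f\|_{1}+\|g-P_{E}g\|_{1}\leq C\delta^{c}.$$
The constants $C,c>0$ depend only on $m,\rho,K,\alpha$.
\end{theorem}

Letting $\delta\to0$ gives the dimension bound of \cite{ht22} for such maximizers. Some condition on $\Lambda$ is necessary: if $\Gamma$ sees two labels only through their union, a player can divide that union in any way.

For Problem \ref{prob2} we obtain a sharp estimate. Let $M(f)=\int f(x)x^{T}\,d\gamma(x)$. The rows of this $m\times n$ matrix sum to zero, so its rank is at most $m-1$. For a subspace $E$, let $W_{E}(f)$ be the squared norm of the restriction of $M(f)$ to $E^{\perp}$.

\begin{theorem}[\embolden{Sharp Robust Structure Theorem for Noise Stability}]\label{thm2}
Let $a\in\Delta_{m}$ with $\min_{i}a_{i}\geq\alpha>0$. Let $f\colon\R^{n}\to\Delta_{m}$ satisfy $\E f=a$ and $S(f)\geq V-\delta$. There is a constant $C$, depending only on $m,\rho,\alpha$, such that the following hold.
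\begin{itemize}
\item[(i)] For every subspace $E$,
$$S(f)-S(P_{E}f)\leq C(\delta+W_{E}(f)),\qquad\|f-P_{E}f\|_{1}\leq C\sqrt{\delta+W_{E}(f)}.$$
\item[(ii)] If $n\geq m-1$, there is a partition $h$, depending only on an $(m-1)$-dimensional subspace, such that
$$\E h=a,\qquad S(h)\geq V-C\delta,\qquad\|f-h\|_{1}\leq C\sqrt{\delta}.$$
\end{itemize}
\end{theorem}

Part (i) says that the dependence of $f$ on any set of directions is controlled by its \emph{linear} dependence on them. The exponent in (ii) cannot be improved, even by allowing more directions.

\begin{prop}[\embolden{Sharpness}]\label{sharp}
Let $a$ be as above, let $k\geq1$, and let $0<t\leq\alpha$. There is a partition $f$ with $\E f=a$ and $S(f)\geq V-Ct^{2}$ such that $\|f-G\|_{1}\geq t$ for every $G$ that depends only on a $k$-dimensional subspace. Here $C$ depends only on $m,\rho,\alpha$.
\end{prop}

\begin{cor}[\embolden{Nearly Optimal Agreement}]\label{cor1}
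Let $a$ be as above, let $n\geq m-1$, and let $f,g$ be strategies on $\R^{n}$ with $\E f=\E g=a$. Suppose the players agree with probability $\langle f,T_{\rho}g\rangle\geq V-\delta$. Then $f$ and $g$ are within $C\sqrt{\delta}$, in $\|\cdot\|_{1}$, of the same $(m-1)$-dimensional partition.

Moreover, for every $\epsilon>0$ there is $\delta>0$, independent of $n$, for which $f$ and $g$ are within $\epsilon$ of an exact maximizer of Problem \ref{prob2}.
\end{cor}

\subsubsection{Voting Methods}

Give $\{1,\ldots,q\}^{n}$ the uniform measure. Here $T_{\rho}$ resamples each vote with probability $1-\rho$. The influence of voter $i$ on $F$ is the expected variance of $F$ in coordinate $i$, summed over the components of $F$. By \cite{im}, $V$ is the largest noise stability of voting methods with outcome probabilities $a$, in the limit of small influences. A \textbf{weighted tally} is a function of the form $\ell(x)=\sum_{i=1}^{n}w_{i}(x_{i})$.

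\begin{theorem}[\embolden{Structure of Nearly Stablest Voting Methods}]\label{thm3}
Let $a$ be as above, let $q\geq2$, and let $\delta>0$. There is $\tau>0$ such that the following holds for all $n$. Let $F\colon\{1,\ldots,q\}^{n}\to\{e_{1},\ldots,e_{m}\}$ have all influences at most $\tau$, and suppose $|\E F-a|\leq\tau$ and $\langle F,T_{\rho}F\rangle\geq V-\delta$. Then there are weighted tallies $\ell_{1},\ldots,\ell_{m-1}$ and a function $G$ such that
$$\P\big(F\neq G(\ell_{1},\ldots,\ell_{m-1})\big)\leq C\sqrt{\delta},$$
where $C$ depends only on $m,\rho,\alpha$.
\end{theorem}

Plurality among $m$ candidates is a function of $m-1$ tallies, namely the margins over one candidate. So all nearly stablest methods share this feature of plurality, whether or not plurality is one of them.

\begin{remark}
The exponent $c$ in Theorem \ref{thm1} is not optimized. None of our constants is claimed to be uniform as $\rho\to0$ or $\rho\to1$.
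\end{remark}

\section{Multipliers and Near Ties}

\subsection{Preliminaries and Notation}

Write $T=T_{\rho}$ and $\|h\|_{\rho}^{2}=\langle h,Th\rangle$. Since $T$ multiplies Hermite polynomials of degree $k$ by $\rho^{k}$, this is a Hilbert norm, and
$$|\E h|\leq\|Th\|_{2}\leq\|h\|_{\rho}\leq\|h\|_{2}.$$
We regard functions on $\R^{n}$ as functions on $\R^{n+1}$ when convenient. The letters $C,c$ denote positive constants with the dependence allowed in the theorem being proved. They may change from line to line.

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $L_{r}=r/\sqrt{1-r^{2}}$. We use the following standard facts.
\begin{itemize}
\item[(F1)] If $|\psi|\leq1$, then $T_{r}\psi$ is $L_{r}$-Lipschitz. If $0\leq\psi\leq1$ and $0<\E\psi<1$, then $\Phi^{-1}(T_{r}\psi)$ is $L_{r}$-Lipschitz \cite{bl}.
\item[(F2)] (Gaussian isoperimetry; see \cite{bl}.) If $\chi$ is $L$-Lipschitz and $\gamma(\chi\leq u)\geq\Phi(z)$, then $\gamma(\chi\leq u+Lt)\geq\Phi(z+t)$ for $t\geq0$. If a Lipschitz function $\zeta$ takes each of the values $0$ and $1$ with probability at least $\beta$, then $\E|\nabla\zeta|\geq\varphi(\Phi^{-1}(\beta))$.
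\item[(F3)] (Lyapunov's theorem \cite{dww}.) If $h$ is a strategy on $\R^{k}$, $k\geq1$, and $u\colon\R^{k}\to\R^{m}$ is bounded, there is a partition $h'$ of $\R^{k}$ with $\E h'=\E h$ and $\langle h',u\rangle=\langle h,u\rangle$.
\end{itemize}
A nonempty proper subset $I\subset\{1,\ldots,m\}$ \textbf{splits} $d\in\R^{m}$ if $d_{i}-d_{j}\geq\osc(d)/m$ for all $i\in I$ and $j\notin I$. Sorting the entries of $d$ shows that such a set exists. We write $h_{I}=\sum_{i\in I}h_{i}$.

\subsection{Multipliers}

Until the end of Section \ref{sec4}, fix $a$ with $\min_{i}a_{i}\geq\alpha$. For a strategy $g$, $b\in\Delta_{m}$ and $\lambda\in\R^{m}$, define
$$\Psi_{g}(b)=\max\{\langle h,Tg\rangle\colon h\text{ a strategy},\ \E h=b\},\qquad D_{g}(\lambda)=\E\max_{i}(Tg_{i}-\lambda_{i}).$$
Maximizing $\langle h,Tg\rangle$ is the step used in volume constrained threshold dynamics \cite{jme}. The set of strategies is convex and weakly compact, so the minimax theorem gives
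\begin{equation}\label{dual}
\Psi_{g}(b)=\min_{\osc(\lambda)\leq1}\big(D_{g}(\lambda)+\lambda\cdot b\big).
\end{equation}
To justify the restriction on $\lambda$, note that $|Tg_{i}-Tg_{j}|\leq1$. So lowering each $\lambda_{i}$ to at most $1+\min_{j}\lambda_{j}$ leaves $D_{g}$ unchanged and does not increase $\lambda\cdot b$. The minimum is attained because adding a constant to all $\lambda_{i}$ has no effect.

\begin{definition}[\embolden{Multiplier and Regret}]
Let $\lambda_{g}$ be a minimizer in \eqref{dual} for $b=a$. The \textbf{regret} of a strategy $h$ against $g$ is
\begin{equation}\label{regret}
R_{g}(h)=D_{g}(\lambda_{g})-\langle h,Tg-\lambda_{g}\rangle=\Psi_{g}(a)-\langle h,Tg\rangle+\lambda_{g}\cdot(\E h-a).
\end{equation}
\end{definition}

By the first expression, $R_{g}(h)=\langle h,r\rangle$ for a function $r$ with nonnegative components.

\begin{lemma}[\embolden{Near Ties Are Not Rare}]\label{ties}
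There are $\kappa,C_{1}>0$ such that, for every strategy $g$,
\begin{equation}\label{convex}
D_{g}(\lambda)+\lambda\cdot a-\Psi_{g}(a)\geq\kappa\osc(\lambda-\lambda_{g})^{2}\qquad\text{whenever }\osc(\lambda)\leq1.
\end{equation}
Also, for every $b\in\Delta_{m}$ there is a strategy $h$ with $\E h=b$ and $R_{g}(h)\leq C_{1}|b-a|^{2}$.
\end{lemma}
\begin{proof}
Let $d=\lambda-\lambda_{g}$, let $I$ split $d$, and let $t=\osc(d)/m\leq1$. Put $u=Tg-\lambda_{g}$ and
$$\chi=\max_{i\in I}u_{i}-\max_{j\notin I}u_{j}.$$
By (F1), $\chi$ is $L_{\rho}$-Lipschitz. Let $h$ attain $\Psi_{g}(a)$. Then $R_{g}(h)=0$, so $h_{I}=1$ almost everywhere on $\{\chi>0\}$. Hence $\gamma(\chi\leq0)\geq1-a_{I}$. Since $\alpha\leq a_{I}\leq1-\alpha$, (F2) gives $\gamma(\chi>t/2)\leq a_{I}-ct$. Therefore
$$\int_{\{\chi\leq t/2\}}h_{I}\,d\gamma\geq ct.$$
The left side of \eqref{convex} equals $\E\sum_{i}h_{i}\,[\max_{l}(u_{l}-d_{l})-(u_{i}-d_{i})]$. Each bracket is nonnegative, and for $i\in I$ it is at least $t-\chi$. So the left side is at least $ct^{2}/2$, proving \eqref{convex}.

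Next, $|d\cdot(b-a)|\leq\sqrt{m}\osc(d)|b-a|$, since the entries of $b-a$ sum to zero. So \eqref{dual} and \eqref{convex} give
$$\Psi_{g}(b)\geq\Psi_{g}(a)+\lambda_{g}\cdot(b-a)-\frac{m}{4\kappa}|b-a|^{2}.$$
By \eqref{regret}, a strategy attaining $\Psi_{g}(b)$ has the required regret.
\end{proof}

\section{First and Second Variation}

In this section $f$ is a strategy with $\E f=a$ and $S(f)\geq V-\delta$. We write $\lambda=\lambda_{f}$ and $R=R_{f}$.

\begin{lemma}[\embolden{The First Variation}]\label{first}
Every strategy $g$ satisfies $2\Psi_{g}(a)\leq V+S(g)$ and
\begin{equation}\label{tangent}
S(g)\leq V+2\lambda_{g}\cdot(\E g-a).
\end{equation}
Also $R(f)\leq\delta/2$.
\end{lemma}
\begin{proof}
If $h$ attains $\Psi_{g}(a)$, then $V\geq S(h)\geq2\langle h,Tg\rangle-S(g)$, which is the first claim. By \eqref{regret}, it follows that
$$0\leq2R_{g}(g)\leq V-S(g)+2\lambda_{g}\cdot(\E g-a).$$
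This gives \eqref{tangent}, and taking $g=f$ gives the last claim.
\end{proof}

The next lemma has no constraint on $\E h$, which is essential below.

\begin{lemma}[\embolden{The Second Variation}]\label{second}
There is $C_{2}$ such that every strategy $h$ satisfies
$$\|h-f\|_{\rho}^{2}\leq C_{2}(R(h)+\delta),\qquad\|h-f\|_{1}^{2}\leq C_{2}(R(h)+\delta).$$
\end{lemma}
\begin{proof}
Fix $z_{0}>0$ so large that $\rho z_{0}^{2}\geq32C_{1}$ and $p=1-\Phi(z_{0})\leq\alpha/2$. Recall that $p\leq\varphi(z_{0})/z_{0}$. The vector $b=a-\frac{p}{1-p}(\E h-a)$ lies in $\Delta_{m}$. By Lemma \ref{ties}, there is a strategy $h_{0}$ with $\E h_{0}=b$ and
\begin{equation}\label{h0}
R(h_{0})\leq4C_{1}p^{2}|\E h-a|^{2}\leq\tfrac{1}{8}\rho\varphi(z_{0})^{2}\|h-f\|_{\rho}^{2}.
\end{equation}
On $\R^{n}\times\R$, let $H(x,z)=h(x)$ if $z>z_{0}$, and $H(x,z)=h_{0}(x)$ otherwise. Then $\E H=a$, so
$$\delta\geq S(H)-S(f)=2\big(R(f)-pR(h)-(1-p)R(h_{0})\big)+\|H-f\|_{\rho}^{2}.$$
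Put $\xi=h-f$ and $\eta=h_{0}-f$. Keeping the terms of degree $0$ and $1$ in the Hermite expansion in $z$,
$$\|H-f\|_{\rho}^{2}\geq\|p\xi+(1-p)\eta\|_{\rho}^{2}+\rho\varphi(z_{0})^{2}\|\xi-\eta\|_{\rho}^{2}\geq\tfrac{1}{2}\rho\varphi(z_{0})^{2}\|\xi\|_{\rho}^{2}.$$
The last step uses $\xi=[p\xi+(1-p)\eta]+(1-p)(\xi-\eta)$. Combining this with \eqref{h0} gives $\frac14\rho\varphi(z_{0})^{2}\|\xi\|_{\rho}^{2}\leq\delta+2pR(h)$, which is the first inequality.

For the second, let $\sigma=\sum_{i}(f_{i}-h_{i})_{+}$, and put $\pi_{ij}=(f_{i}-h_{i})_{+}(h_{j}-f_{j})_{+}/\sigma$, with $0/0=0$. For $i\neq j$, the function $h^{ij}=f+\pi_{ij}(e_{j}-e_{i})$ is a strategy, and $h^{ij}\leq f+h$ in each component. So $R(h^{ij})\leq R(f)+R(h)$. The first inequality now gives
$$2(\E\pi_{ij})^{2}=|\E(h^{ij}-f)|^{2}\leq\|h^{ij}-f\|_{\rho}^{2}\leq C(R(h)+\delta).$$
Finally, $\|h-f\|_{1}=2\sum_{i\neq j}\E\pi_{ij}$.
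\end{proof}

\begin{lemma}[\embolden{Stability of Responses and Multipliers}]\label{multlem}
For all strategies $g,h$,
\begin{equation}\label{response}
\langle h-f,Tg-\lambda\rangle+\tfrac12R(h)\leq\delta+\tfrac12C_{2}\|g-f\|_{\rho}^{2}.
\end{equation}
Also,
\begin{equation}\label{semi}
S(g)\leq V+2\lambda\cdot(\E g-a)+C\big(\delta+\|g-f\|_{\rho}^{2}\big)^{1/2}|\E g-a|.
\end{equation}
\end{lemma}
\begin{proof}
We have $\langle h-f,Tg-\lambda\rangle=R(f)-R(h)+\langle h-f,T(g-f)\rangle$. By Lemma \ref{second}, the last term is at most
$$\frac{\|h-f\|_{\rho}^{2}}{2C_{2}}+\frac{C_{2}}{2}\|g-f\|_{\rho}^{2}\leq\frac{R(h)+\delta}{2}+\frac{C_{2}}{2}\|g-f\|_{\rho}^{2}.$$
Since $R(f)\leq\delta/2$, this proves \eqref{response}.

Now let $h$ maximize $h\cdot(Tg-\lambda)$ at every point. Using \eqref{convex} and $\Psi_{g}(a)\geq\langle f,Tg\rangle$,
$$\kappa\osc(\lambda-\lambda_{g})^{2}\leq D_{g}(\lambda)+\lambda\cdot a-\Psi_{g}(a)\leq\langle h-f,Tg-\lambda\rangle\leq\delta+\tfrac12C_{2}\|g-f\|_{\rho}^{2}.$$
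Substituting this bound into \eqref{tangent} gives \eqref{semi}.
\end{proof}

\section{Noise Stability and Conditioning}\label{sec4}

\begin{lemma}[\embolden{Key Lemma}]\label{key}
Let $\E f=a$ and $S(f)\geq V-\delta$. For every subspace $E$,
$$\|f-P_{E}f\|_{\rho}^{2}\leq C(\delta+W_{E}(f)).$$
\end{lemma}
\begin{proof}
Use coordinates $(x,y)\in E\times E^{\perp}$. Let $f^{(k)}$ be the part of $f$ with Hermite degree $k$ in $y$, so that $f^{(0)}=P_{E}f$. Put $n_{k}=\rho^{-k}\|f^{(k)}\|_{\rho}^{2}$ and $W=W_{E}(f)$. If $X,X'$ have correlation $\rho$, and independently $Y,Y'$ have correlation $r$, then
\begin{equation}\label{series}
\E\,f(X,Y)\cdot f(X',Y')=\sum_{k\geq0}r^{k}n_{k}.
\end{equation}

Let $0<s\leq\rho$, let $r=\rho+s(1-\rho)$, and define $f_{w}$ by \eqref{fw}, with $w$ standard Gaussian. By \eqref{series}, the average gain in noise stability is
\begin{equation}\label{gain}
\mathcal{G}:=\E_{w}S(f_{w})-S(f)=\sum_{k\geq1}(r^{k}-\rho^{k})n_{k}\geq s(1-\rho)\sum_{k\geq1}k\rho^{k-1}n_{k}.
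\end{equation}
Applying \eqref{series} also with correlation $\rho\sqrt{1-s}$, and using $1-(1-s)^{k/2}\leq ks$,
\begin{equation}\label{dist}
\E_{w}\|f_{w}-f\|_{\rho}^{2}=\mathcal{G}+2\sum_{k\geq1}\rho^{k}\big(1-(1-s)^{k/2}\big)n_{k}\leq\frac{1+\rho}{1-\rho}\,\mathcal{G}.
\end{equation}
Let $\nu_{k}$ be the squared $L_{2}$ norm of $\int f^{(k)}(x,\cdot)\,d\gamma(x)$. Then $\nu_{k}\leq n_{k}$ and $\nu_{1}=W$. The vector $\E f_{w}$ has mean $a$ over $w$, and
\begin{equation}\label{vol}
\E_{w}|\E f_{w}-a|^{2}=\sum_{k\geq1}s^{k}\nu_{k}\leq sW+s^{2}\sum_{k\geq2}\rho^{k-2}n_{k}\leq s\Big(W+\frac{\mathcal{G}}{\rho(1-\rho)}\Big).
\end{equation}

Apply \eqref{semi} with $g=f_{w}$ and average over $w$. The term containing $\lambda$ vanishes. By the Cauchy-Schwarz inequality, \eqref{dist} and \eqref{vol},
$$\mathcal{G}\leq\delta+C_{3}\sqrt{s}\,(\delta+W+\mathcal{G}),$$
where $C_{3}$ does not depend on $s$. Take $s=\min(\rho,(2C_{3})^{-2})$ to get $\mathcal{G}\leq3\delta+W$. Finally, \eqref{gain} gives
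$$\|f-P_{E}f\|_{\rho}^{2}=\sum_{k\geq1}\rho^{k}n_{k}\leq\frac{\rho\,\mathcal{G}}{s(1-\rho)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $g=P_{E}f$. Since $P_{E}$ is an orthogonal projection commuting with $T$,
$$S(f)-S(g)=\|f-g\|_{\rho}^{2}=R(g)-R(f).$$
So (i) follows from Lemmas \ref{key}, \ref{first} and \ref{second}.

For (ii), let $E$ have dimension $m-1$ and contain the rows of $M(f)$. Then $W_{E}(f)=0$, so $\|f-g\|_{\rho}^{2}\leq C\delta$. The function $Tg$ depends only on $E$. So by (F3), $\Psi_{g}(a)$ is attained by a partition $h$ that depends only on $E$. We have
$$S(h)\geq2\langle h,Tg\rangle-S(g)\geq S(g)\geq V-C\delta.$$
Also $\langle h-f,Tg-\lambda\rangle=\langle h-f,Tg\rangle\geq0$. So \eqref{response} gives $R(h)\leq C\delta$, and Lemma \ref{second} gives $\|h-f\|_{1}\leq C\sqrt{\delta}$.
\end{proof}

By (ii), $V$ is the supremum over strategies on $\R^{m-1}$. There $T$ is compact, so $S$ is weakly continuous and the supremum is attained. By (ii) with $\delta=0$, every maximizer is a partition.

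\begin{proof}[Proof of Corollary \ref{cor1}]
We have $S(f)\geq2\langle f,Tg\rangle-S(g)\geq V-2\delta$. By Lemma \ref{first}, $\Psi_{f}(a)\leq V$, so $R_{f}(g)\leq\delta$. Lemma \ref{second} gives $\|f-g\|_{1}\leq C\sqrt{\delta}$, and Theorem \ref{thm2}(ii) proves the first claim.

For the second claim, it now suffices to consider partitions $h_{j}$ of $\R^{m-1}$ with $\E h_{j}=a$ and $S(h_{j})\to V$. A subsequence converges weakly to a maximizer $h$. Since $h$ is a partition, $\|h_{j}-h\|_{1}=2-2\langle h_{j},h\rangle\to0$ along this subsequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $f_{0}$ be a maximizer on $\R^{m-1}$, so that $R_{f_{0}}(f_{0})=0$. By Lemma \ref{ties} and (F3), there are partitions $h_{\pm}$ of $\R^{m-1}$ with $\E h_{\pm}=a\pm t(e_{1}-e_{2})$ and $R_{f_{0}}(h_{\pm})\leq2C_{1}t^{2}$. For $y\in\R^{N}$, let $f(x,y)=h_{+}(x)$ if $|y|^{2}$ exceeds its median, and $f(x,y)=h_{-}(x)$ otherwise. Then $\E f=a$, and
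$$S(f)\geq S(f_{0})+2\langle f-f_{0},Tf_{0}\rangle\geq V-4C_{1}t^{2}.$$

If $G$ depends only on a $k$-dimensional subspace, then it is a function of $x$ and of the projection $y'$ of $y$ onto some $k$-dimensional subspace of $\R^{N}$. Let $p(y')$ be the conditional probability that $|y|^{2}$ exceeds its median. By the triangle inequality,
$$\|f-G\|_{1}\geq\|h_{+}-h_{-}\|_{1}\,\E\min(p,1-p)\geq4t\,\E\min(p,1-p).$$
The last expectation does not depend on the subspace. It tends to $1/2$ as $N\to\infty$, by the central limit theorem. So any large $N$ will do.
\end{proof}

\section{Proof of the Robust Dimension Reduction Theorem for Simulation}

Let $f,g,\Lambda$ be as in Theorem \ref{thm1}. We may assume that $\delta$ is smaller than a constant. Define the bilinear form $B(F,G)=\sum_{i,j}\Lambda_{ij}C_{\rho}(F,G)_{ij}$. By Taylor's theorem, all strategies $F,G$, in any dimension, satisfy
\begin{equation}\label{taylor}
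B(F,G)-B(f,g)\leq\delta+K\|C_{\rho}(F,G)-C_{\rho}(f,g)\|^{2}.
\end{equation}
Let $v=\Lambda^{T}Tf$, so that $B(f,G)=\langle G,v\rangle$. Let $g^{*}$ maximize $g^{*}\cdot v$ at every point. Applying \eqref{taylor} to $F=f$ and $G=g+\sqrt{\delta}(g^{*}-g)$ gives
\begin{equation}\label{bob}
\mathcal{R}:=\E\big[\max_{l}v_{l}-g\cdot v\big]\leq C\sqrt{\delta}.
\end{equation}

\begin{lemma}[\embolden{Randomizing Is Costly}]\label{mixlem}
Let $f'$ be a strategy on $\R^{n}$, and put
$$\epsilon=\|T(f'-f)\|_{2},\qquad\epsilon'=\big(B(f,g)-B(f',g)\big)_{+}.$$
Let $i\neq j$ and $\psi=\min(f_{i}',f_{j}')$. Suppose that $T_{\sqrt{\rho}}\psi\geq\mu A$, where $\mu>0$ and $A\colon\R^{n}\to[0,1]$. Then, whenever $C\delta^{1/4}\leq\tau\leq1$,
$$\mu\tau(\E A)^{C}\leq C\big(\epsilon'+\epsilon^{2}+\epsilon\sqrt{\tau}+\tau^{2}\big).$$
\end{lemma}
\begin{proof}
Halving $A$ if necessary, assume that $0<\E A<1$. Let $\xi$ be row $i$ of $\Lambda$ minus row $j$, and let $I$ split $\xi$. By (F1), the function $\chi=\max_{l\in I}v_{l}-\max_{l\notin I}v_{l}$ is $L$-Lipschitz, where $L=2KL_{\rho}$. Put $L'=L_{\sqrt{\rho}}$, and fix $0<c_{0}\leq\alpha/4$ with
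\begin{equation}\label{c0}
(4L+L')c_{0}<\varphi(\Phi^{-1}(\alpha/2)).
\end{equation}
By \eqref{bob} and the lower bound on $\tau$, we may assume that $\mathcal{R}\leq c_{0}\tau^{2}/2$.

\textbf{Step 1}. We find a large set on which $T\psi$ is bounded below. By (F1), $\ell=\Phi^{-1}(T_{\sqrt{\rho}}A)$ is $L'$-Lipschitz. Let $\ell_{0}$ be its median. By (F2), there is a constant $D$ such that
$$\omega=\min\big(1,(\ell-\ell_{0}+D)_{+}\big)$$
satisfies $\gamma(\omega<1)\leq c_{0}$. Hence $\E|\nabla\omega|\leq L'c_{0}$. If $Z$ is a standard Gaussian, (F2) also gives
$$\E A=\E\Phi(\ell)\leq\E\Phi(\ell_{0}+L'|Z|)\leq2\Phi\Big(\ell_{0}/\sqrt{1+L'^{2}}\Big).$$
The usual Gaussian tail bounds then show that $\Phi(\ell_{0}-D)\geq c(\E A)^{C}$. So, on $U=\{\omega>0\}$,
\begin{equation}\label{lower}
T\psi\geq\mu T_{\sqrt{\rho}}A\geq c\mu(\E A)^{C}.
\end{equation}

\textbf{Step 2}. We claim that player B has enough near ties inside $U$:
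\begin{equation}\label{claim}
\int_{U\cap\{\chi\leq\tau\}}g_{I}\,d\gamma\geq c_{0}\tau.
\end{equation}
Suppose not. The definition of $\mathcal{R}$ gives
$$\int_{\{\chi>\tau/2\}}(1-g_{I})\,d\gamma\leq2\mathcal{R}/\tau\leq c_{0}\tau.$$
So $\gamma(U\cap\{\tau/2<\chi<\tau\})\leq2c_{0}\tau$. Let $\zeta=\omega\min(1,(2\chi/\tau-1)_{+})$. Then $\E|\nabla\zeta|\leq(4L+L')c_{0}$. On the other hand, $\E g_{I}\geq\alpha$ and $\E(1-g_{I})\geq\alpha$, so
$$\gamma(\zeta=1)\geq\int_{\{\omega=1,\ \chi>\tau\}}g_{I}\,d\gamma\geq\frac{\alpha}{2},\qquad\gamma(\zeta=0)\geq\int_{\{\chi\leq\tau/2\}}(1-g_{I})\,d\gamma\geq\frac{\alpha}{2}.$$
This contradicts (F2) and \eqref{c0}.

\textbf{Step 3}. By \eqref{claim}, there is a function $\psi'$ with $0\leq\psi'\leq g_{I}1_{U\cap\{\chi\leq\tau\}}$ and $\E\psi'=c_{0}\tau$. Obtain a strategy $g'$ from $g$ as follows. At each point, remove mass $\psi'$ from the labels in $I$, and give it to a label $l\notin I$ for which $v_{l}$ is largest. Then
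\begin{equation}\label{move}
B(f,g'-g)\geq-c_{0}\tau^{2},\qquad\|g'-g\|_{1}=2c_{0}\tau,\qquad\xi\cdot(g'-g)\leq-\frac{\alpha}{m}\psi'.
\end{equation}
Using one extra variable $z$, define the strategies
$$F=f'+\operatorname{sign}(z)\,\psi\,(e_{j}-e_{i}),\qquad G=\frac{g+g'}{2}+\operatorname{sign}(z)\frac{g'-g}{2}.$$
Since $\langle\operatorname{sign},T\operatorname{sign}\rangle=\frac{2}{\pi}\arcsin\rho$,
$$C_{\rho}(F,G)=C_{\rho}\Big(f',\frac{g+g'}{2}\Big)+\frac{\arcsin\rho}{\pi}\,C_{\rho}\big(\psi(e_{j}-e_{i}),g'-g\big).$$
In particular, $\|C_{\rho}(F,G)-C_{\rho}(f,g)\|\leq C(\epsilon+\tau)$. Also $|B(f'-f,g'-g)|\leq C\epsilon\sqrt{\tau}$, by the Cauchy-Schwarz inequality. So \eqref{move} gives
$$B(F,G)-B(f,g)\geq c\langle T\psi,\psi'\rangle-\epsilon'-C\tau^{2}-C\epsilon\sqrt{\tau}.$$
By \eqref{lower}, $\langle T\psi,\psi'\rangle\geq c\mu\tau(\E A)^{C}$. The lemma follows from \eqref{taylor}, since $\delta\leq C\tau^{2}$.
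\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $Z,Z'\in\R^{n}$ be $\rho$-correlated standard Gaussians. Let $E$ be the span of the $m^{2}$ vectors $\E[f_{i}(Z)g_{j}(Z')(Z+Z')]$. These vectors sum to zero, so $\dim E\leq m^{2}-1$. Use coordinates $(x,y)\in E\times E^{\perp}$, and write $f^{(k)},g^{(k)}$ for the parts of degree $k$ in $y$.

\textbf{Step 1}. We show that the players gain little from a higher correlation in $y$. Let $X,X'$ have correlation $\rho$, and independently let $Y,Y'$ have correlation $r$. Put $H=f(X,Y)g(X',Y')^{T}$, and define
$$Q(r)=\E H,\qquad\beta(r)=\sum_{i,j}\Lambda_{ij}Q(r)_{ij},\qquad N(r)=\frac{\E[H\otimes(Y+Y')]}{1+r}.$$
By Hermite expansion, $Q(r)$ is a power series in $r$ whose coefficients have norm at most $1$. By Gaussian integration by parts, $N(r)$ is also a power series. Its $k$th coefficient pairs $\nabla_{y}f^{(k+1)}$ with $g^{(k)}$ and $f^{(k)}$ with $\nabla_{y}g^{(k+1)}$, so it has norm at most $2\sqrt{k+1}$. Thus $Q'$, $\beta''$ and $N'$ are bounded by $C$ on $[0,(1+\rho)/2]$. By the choice of $E$, $N(\rho)=0$.

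Let $s=\sqrt{\delta}\leq1/2$ and $r=\rho+s(1-\rho)$. Define $f_{w},g_{w}$ by \eqref{fw}. Then $C_{\rho}(f_{w},g_{w})=\E[H\mid w]$, where
$$Y=\sqrt{1-s}\,Y_{0}+\sqrt{s}\,w,\qquad Y'=\sqrt{1-s}\,Y_{0}'+\sqrt{s}\,w,$$
and $Y_{0},Y_{0}'$ have correlation $\rho$. The standard Gaussian $\overline{Y}=(Y+Y')/\sqrt{2(1+r)}$ has correlation $\eta=\sqrt{2s/(1+r)}$ with $w$, and $(X,X',Y-Y')$ is independent of $(\overline{Y},w)$. So, as a function of $w$, $C_{\rho}(f_{w},g_{w})$ is $T_{\eta}$ applied to $\E[H\mid\overline{Y}]$. The latter function has norm at most $1$, mean $Q(r)$, and degree one part of norm at most $\|N(r)\|\leq Cs$. Therefore
$$\E_{w}\|C_{\rho}(f_{w},g_{w})-Q(\rho)\|^{2}\leq\|Q(r)-Q(\rho)\|^{2}+\eta^{2}\|N(r)\|^{2}+\eta^{4}\leq Cs^{2}.$$
Averaging \eqref{taylor} over $w$ gives $\beta(r)-\beta(\rho)\leq\delta+Cs^{2}$. Hence
\begin{equation}\label{deriv}
\beta'(\rho)\leq C\sqrt{\delta}.
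\end{equation}

\textbf{Step 2}. We show that $\mathcal{N}=\|f-P_{E}f\|_{\rho}^{2}$ is small. Let $t=\delta^{1/8}$ and $\theta=\sqrt{1-t^{2}}$. Let $f'$ be $T_{\theta}$ applied to $f$ in the $y$ variables only. In the notation of Lemma \ref{mixlem}, the Hermite expansion and \eqref{deriv} give
$$\epsilon\leq Ct^{2},\qquad\epsilon'=(\beta(\rho)-\beta(\theta\rho))_{+}\leq C(t^{2}\sqrt{\delta}+t^{4})\leq Ct^{4}.$$
Let $\psi_{ij}=\min(f_{i}',f_{j}')$. Applying (F1) for each fixed $x$,
$$|\nabla_{y}f_{i}'|\leq\frac{\varphi(\Phi^{-1}(f_{i}'))}{t}\leq\frac{C}{t}\big(f_{i}'(1-f_{i}')\big)^{5/6}\leq\frac{C}{t}\Big(\sum_{j\neq i}\psi_{ij}\Big)^{5/6}.$$
Put $u_{i}=|\nabla_{y}T_{\sqrt{\rho}}f_{i}'|$. Then $u_{i}\leq T_{\sqrt{\rho}}|\nabla_{y}f_{i}'|$, so Jensen's inequality gives
$$\sum_{j\neq i}T_{\sqrt{\rho}}\psi_{ij}\geq c\,t^{6/5}u_{i}^{6/5}.$$
Let $A_{ij}=\min(1,t^{-6/5}T_{\sqrt{\rho}}\psi_{ij})$. Since $u_{i}\leq C$ by (F1), we get $\sum_{j\neq i}A_{ij}\geq cu_{i}^{2}$. Moreover,
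$$\sum_{i}\E u_{i}^{2}=\sum_{k\geq1}k\theta^{2k}\|f^{(k)}\|_{\rho}^{2}\geq\mathcal{N}-Ct^{2}.$$
Now apply Lemma \ref{mixlem} with $A=A_{ij}$, $\mu=t^{6/5}$ and $\tau=t^{3/2}=\delta^{3/16}$. It gives
$$t^{27/10}(\E A_{ij})^{C}\leq Ct^{11/4}.$$
Since $11/4>27/10$, each $\E A_{ij}$ is at most $C\delta^{c}$. So $\mathcal{N}\leq C\delta^{4c_{1}}$ for some constant $0<c_{1}\leq1/8$.

\textbf{Step 3}. Finally, take $f'=P_{E}f$ and $\psi_{ij}=\min(f_{i}',f_{j}')$. Now $\epsilon\leq\sqrt{\mathcal{N}}\leq C\delta^{2c_{1}}$ and $\epsilon'\leq C\epsilon$. Apply Lemma \ref{mixlem} with $A=T_{\sqrt{\rho}}\psi_{ij}$, $\mu=1$ and $\tau=\delta^{c_{1}}$. It gives $(\E\psi_{ij})^{C}\leq C\delta^{c_{1}}$. Therefore
$$\|f-P_{E}f\|_{2}^{2}\leq1-\|f'\|_{2}^{2}=\sum_{i\neq j}\E f_{i}'f_{j}'\leq\sum_{i\neq j}\E\psi_{ij}\leq C\delta^{c}.$$
This bounds $\|f-P_{E}f\|_{1}$. The hypotheses and the definition of $E$ are symmetric in the two players, so the same argument bounds $\|g-P_{E}g\|_{1}$.
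\end{proof}

\section{Discrete Sources}

Fix an orthonormal basis $1,\phi_{1},\ldots,\phi_{q-1}$ of functions on $\{1,\ldots,q\}$. A function $H$ on $\{1,\ldots,q\}^{n}$ is a multilinear polynomial in the variables $\phi_{l}(x_{i})$. Let $H^{\gamma}$ be the same polynomial in independent standard Gaussians. The map $H\mapsto H^{\gamma}$ preserves means and inner products, and it commutes with $T_{\rho}$.

We use the invariance principle of \cite{moo}, in the following consequence of \cite[Theorem 3.6]{im}. Fix $q,d,A$ and $0<\theta<1$. Let $H$ be $\R^{d}$-valued with $\|H\|_{2}\leq A$, and let $\Theta\colon\R^{d}\to\R$ be $A$-Lipschitz. Then
$$\E\,\Theta(T_{\theta}H)-\E\,\Theta\big((T_{\theta}H)^{\gamma}\big)\to0$$
as the largest influence of $H$ tends to zero, uniformly in $n$, $H$ and $\Theta$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $0<\delta<1$. Below, $o(1)$ tends to zero as $\tau\to0$, uniformly in $n$ and $F$. Choose $\theta<1$ with $\rho^{k}(1-\theta^{2k})\leq\delta$ for all $k$, and let $Q=(T_{\theta}F)^{\gamma}$. Then $S(Q)\geq V-2\delta$.

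By the invariance principle, $\E\operatorname{dist}(Q,\Delta_{m})=o(1)$. By Gaussian hypercontractivity, $Q$ is bounded in $L_{p}$ for $p=1+\theta^{-2}>2$. So $Q$ is within $o(1)$, in $L_{2}$, of its projection onto $\Delta_{m}$. Mixing this projection with a constant strategy, with weight $o(1)$, gives a strategy $f$ such that
$$\E f=a,\qquad\|f-Q\|_{2}=o(1),\qquad S(f)\geq V-3\delta.$$

Let $E$ be spanned by the right singular vectors of $M(Q)$ whose singular values are at least $\sqrt{\delta}$. Then $\dim E\leq m-1$ and $W_{E}(f)\leq2m\delta+o(1)$. These singular vectors define a vector $\ell$ of weighted tallies, such that $\ell^{\gamma}$ gives orthonormal coordinates on $E$. The columns of $M(Q)$ belonging to any one voter have total squared norm at most $\tau$. So each component of $\ell$ has influences at most $\tau/\delta$.

Let $g=P_{E}f$. By Lemma \ref{key}, $\|g-f\|_{\rho}^{2}\leq C\delta$. Put $u=Tg-\lambda_{f}$, and define a strategy $h$ by
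$$h_{i}=e^{u_{i}/\delta}\Big/\sum_{j}e^{u_{j}/\delta}.$$
Then $h\cdot u\geq\max_{i}u_{i}-\delta\log m$. So \eqref{response} gives $R_{f}(h)\leq C\delta$, and Lemma \ref{second} gives $\|h-f\|_{1}\leq C\sqrt{\delta}$. By (F1), $h=\widetilde{h}(\ell^{\gamma})$ for a $(C/\delta)$-Lipschitz function $\widetilde{h}$. Apply the invariance principle to $H=(F,\ell/\theta)$ and $\Theta(v,l)=\sum_{i}|v_{i}-\widetilde{h}_{i}(l)|$ to get
$$\|T_{\theta}F-\widetilde{h}(\ell)\|_{1}\leq C\sqrt{\delta}+o(1).$$

Some partition has zero regret against $f$. By Lemma \ref{second}, $f$ is within $C\sqrt{\delta}$ of it in $\|\cdot\|_{1}$, so $\|f\|_{2}^{2}\geq1-C\sqrt{\delta}$. Since $F$ takes values in $\{e_{1},\ldots,e_{m}\}$,
$$\|F-T_{\theta}F\|_{1}=2\big(1-\langle F,T_{\theta}F\rangle\big)\leq2\big(1-\|Q\|_{2}^{2}\big)\leq C\sqrt{\delta}+o(1).$$
Let $G(l)$ be a vertex of $\Delta_{m}$ corresponding to a largest component of $\widetilde{h}(l)$. Then
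$$\P(F\neq G(\ell))\leq\|F-\widetilde{h}(\ell)\|_{1}\leq C\sqrt{\delta}+o(1).$$
Choosing $\tau$ small enough completes the proof.
\end{proof}

\end{document}
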